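\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A combinatorial CLT for weighted sampling]{The combinatorial central limit theorem for weighted sampling without replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_1,\dots,I_n$ be drawn without replacement from a finite population, with probabilities proportional to arbitrary weights. We prove that every statistic $\sum_k a(k,I_k)$ with $0\le a\le1$ and variance $\sigma^2$ is within Kolmogorov distance $C(1+\log n)^7/\sigma$ of a normal law, where $C$ is absolute. Up to the logarithmic factor, this extends the theorems of Hoeffding and Bolthausen from uniform permutations to all Plackett--Luce permutations. Some power of the logarithm is necessary. The proof uses a coupling in which prescribing the first draw alters only boundedly many draws on average. The same coupling shows that all Lipschitz functions of the ordered sample are sub-Gaussian with variance factor $12n$, which extends Maurey's inequality. For Lipschitz functions of the unordered sample from a population of size $N$, we obtain a variance factor of order $\min(n,N-n)$, again for all weights.
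\end{abstract}

\maketitle

\section{Introduction}

Three classical results describe the fluctuations of a uniform sample drawn without replacement. Sums $\sum_k a(k,I_k)$ are approximately normal, by Hoeffding's combinatorial central limit theorem \cite{H51}, with an error determined by Bolthausen \cite{B84}. Lipschitz functions are as concentrated as under independent sampling, up to a constant, by Maurey's inequality \cite{M79}. Finally, the concentration of the sample sum improves when few items are left out, as shown by Serfling \cite{S74}. Ben-Hamou, Peres and Salez \cite{BPS} asked how sampling with and without replacement compare when the items have unequal weights. We show that all three results survive, the first up to an unavoidable logarithmic loss, with no assumption on the weights.

Give each item $i\in\{1,\dots,N\}$ a weight $w(i)>0$. For a set $Q$ of items, let $w(Q)$ be its total weight, and let $p_Q(i)=w(i)\ind_{\{i\in Q\}}/w(Q)$. Draw the items one at a time, each according to $p_Q$, where $Q$ is the set of items not yet drawn. The resulting permutation $(I_1,\dots,I_N)$ will be called a \emph{weighted order}, and its first $n$ terms are the \emph{sample}. For a real array $a$, put
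\[
S=\sum_{k=1}^n a(k,I_k),\qquad \sigma^2=\Var S,\qquad \Delta=\max_{k,i,j}|a(k,i)-a(k,j)| .
\]
Throughout, $Z$ is a standard normal variable, independent of everything else. Our main result is the following.

\begin{theorem}\label{th:clt}
There is an absolute constant $C$ such that, for all $n\le N$, all weights and all arrays with $\sigma>0$,
\begin{equation}\label{eq:main}
\sup_{t\in\R}\big|\PP(S-\EE S\le\sigma t)-\PP(Z\le t)\big|\le C(1+\log n)^7\,\frac{\Delta}{\sigma}.
\end{equation}
\end{theorem}

The bound involves the true variance, which may be far smaller than $n\Delta^2$, and it does not depend on $N$. Lattice-valued statistics show that the order $\Delta/\sigma$ cannot be improved. For equal weights, \eqref{eq:main} holds without the logarithm \cite{B84}. We do not know the optimal power of the logarithm in general, but it is at least $1/2$.

\begin{proposition}\label{pr:example}
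There is a sequence of examples with $n\to\infty$, $\Delta=1$ and $\sigma\ge c\sqrt{\log n}$ for some $c>0$, along which the left-hand side of \eqref{eq:main} stays bounded away from $0$.
\end{proposition}

The next result concerns arbitrary functions of the ordered sample.

\begin{theorem}\label{th:ordered}
Let $f$ be a function on $n$-tuples of distinct items such that $|f(x)-f(y)|\le\#\{k:x_k\ne y_k\}$, and let $X=f(I_1,\dots,I_n)$. For all weights, $\Var X\le10n$ and
\[
\PP(X-\EE X>t)\le\exp\Big(-\frac{t^2}{24n}\Big),\qquad t>0 .
\]
\end{theorem}

When the order of the draws is ignored, a short argument gives a finite population correction. Write $\pi_i=\PP(i\in\{I_1,\dots,I_n\})$.

\begin{theorem}\label{th:unordered}
Let $n<N$, let $f$ be a function on sets of $n$ items such that $|f(A)-f(B)|\le|A\setminus B|$, and let $X=f(\{I_1,\dots,I_n\})$. For all weights,
\[
\Var X\le\sum_{i=1}^N\pi_i(1-\pi_i)\le\frac{n(N-n)}N
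\]
and
\[
\PP(X-\EE X>t)\le\exp\Big(-\frac{t^2}{3\min(n,N-n)}\Big),\qquad t>0 .
\]
\end{theorem}

In both theorems, the lower tail is obtained by replacing $f$ with $-f$.

\section{Related work}

Weighted orders are known as successive sampling in survey theory, and elsewhere as size-biased permutations or as the Luce or Plackett--Luce model; see \cite{CDK} for an overview. When $a(k,i)$ does not depend on $k$, the statistic $S$ is the sample sum, whose asymptotic normality was studied by Ros\'en \cite{R72} and Gordon \cite{G83}. H\'ajek's theory of rank statistics under alternatives \cite{H68} covers arrays $a(k,i)=b_kc_i$ with regular scores $b_k$. Borga, Chatterjee and Diaconis \cite{BCD} proved central limit theorems for inversions and consecutive patterns in the Luce model, and Borga and Dubach \cite{BD} studied its increasing subsequences. For a different non-uniform law, the Ewens measure, a combinatorial central limit theorem is due to Wiroonsri \cite{W}. To our knowledge, neither Theorem \ref{th:clt} nor Theorem \ref{th:ordered} was known for general weights.

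A weighted order is obtained by sorting independent exponential variables with rates $w(i)$, which we call \emph{keys} \cite{G83,CDK}. This does not reduce Theorems \ref{th:clt} and \ref{th:ordered} to standard facts about independent variables. Changing one key shifts a whole stretch of the permutation by one place, and this can change $S$ by an amount of order $n\Delta$.

\begin{remark}
For the sample sum, \cite{BPS} gives the tail bound $\exp(-t^2/2v)$ with
\[
v=\Delta^2\min\Big(4n,\ \frac{1+4\alpha}{\alpha(1-\alpha)}N\Big(\frac{N-n}N\Big)^{\alpha}\Big),\qquad \alpha=\frac{\min w}{\max w}<1 .
\]
Theorem \ref{th:unordered} gives $v=\frac32\Delta^2\min(n,N-n)$, which is always smaller and has the order found by Serfling for equal weights. Its proof follows \cite{BPS} in using the entropy method, but applies it to the keys.
\end{remark}

Theorem \ref{th:ordered} follows from our coupling by Maurey's martingale argument. The last step of the proof of Theorem \ref{th:clt} is a version of Lindeberg's method for martingales, in the spirit of Bolthausen \cite{B82}. The main work is to control the fluctuations of the conditional variances in terms of $\sigma^2$ alone.

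\subsection*{Organization.}
Section \ref{sec:coupling} contains the couplings. The three theorems are proved in Sections \ref{sec:clt}, \ref{sec:ordered} and \ref{sec:unordered}. Proposition \ref{pr:example} is proved at the end of Section \ref{sec:clt}.

\section{The couplings}\label{sec:coupling}

We write $\PP_Q$ and $\EE_Q$ when the population is a subset $Q$, and $Q-x$ for $Q\setminus\{x\}$. Let $Q_k$ be the set of items available at draw $k$, with $Q_k=\emptyset$ once the population is exhausted. Put
\[
W_k=w(Q_k),\qquad h_k=w(I_k)/W_k .
\]
Let $K_x$ be the position of item $x$, and let $\F_k$ be generated by $I_1,\dots,I_k$. Given $\F_{k-1}$, the remaining draws form a weighted order of $Q_k$.

The first coupling is classical, and is clear from the keys: \emph{deleting} fixed items from a weighted order leaves a weighted order of the others.

The second coupling compensates for the shift that deletion creates. Fix $k\ge1$. Given the order, mark each position $l<k$ independently with probability $h_l$, and mark position $k$. For $l\le k$, let $c_l$ be the item at the first marked position in $\{l,\dots,k\}$. The \emph{$k$-rotation} $J$ of $I$ is defined by
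\[
J_1=c_1,\qquad
J_{l+1}=\begin{cases}I_l&\text{if $l<k$ is unmarked,}\\ c_{l+1}&\text{if $l<k$ is marked,}\end{cases}
\qquad J_l=I_l\quad(l>k).
\]
Thus every unmarked item among the first $k$ moves one place to the right. The $0$-rotation is the identity.

\begin{lemma}\label{le:rotation}
The $k$-rotation of a weighted order is a weighted order.
\end{lemma}

\begin{proof}
We generate the same objects in another way. Draw $c_1$ from $p_{Q_1}$. For $l=1,\dots,k-1$, draw $I_l$ from $p_{Q_l}$ using fresh randomness. If $I_l\ne c_l$, put $c_{l+1}=c_l$. If $I_l=c_l$, mark $l$ and draw $c_{l+1}$ afresh from $p_{Q_{l+1}}$. Finally put $I_k=c_k$, and append a weighted order of the remaining items.

By induction, given $I_1,\dots,I_{l-1}$ and the marks before $l$, the item $c_l$ has law $p_{Q_l}$. Hence, given also $I_l$, position $l<k$ is marked with probability $h_l$, and $I_k$ has conditional law $p_{Q_k}$. So $I$ and the marks have the required joint law, and $c_l$ agrees with its earlier definition.

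Now condition on everything generated before the draw of $I_l$, where $l<k$. The items not among $J_1,\dots,J_l$ are those of $Q_l-c_l$. For such an item $y$, the conditional probability that $J_{l+1}=y$ is
\[
\frac{w(y)}{W_l}+\frac{w(c_l)}{W_l}\cdot\frac{w(y)}{W_l-w(c_l)}=p_{Q_l-c_l}(y).
\]
The first draw and the draws after $k$ also have the correct laws.
\end{proof}

\begin{lemma}\label{le:influence}
Let $f$ be a function of the orderings of $Q$ which is $1$-Lipschitz for the Hamming distance. Let $D(x)=\EE_Q[f(I)\mid I_1=x]-\EE_Qf(I)$, and let $\mathcal E$ be a standard exponential variable. For every non-decreasing convex $\psi$ on $[0,\infty)$,
\[
\sum_{x\in Q}p_Q(x)\,\psi(|D(x)|)\le\EE\,\psi(2+\mathcal E).
\]
\end{lemma}

\begin{proof}
Fix $x$. Let $I^x$ be obtained from $I$ by moving $x$ to the front. By deletion, $I^x$ has the law of $I$ given $I_1=x$. Let $J$ be the $(K_x-1)$-rotation of $I$. A $k$-rotation does not affect the event $\{I_{k+1}=x\}$, so by Lemma \ref{le:rotation} it preserves the law of $I$ restricted to this event. Summing over $k$ shows that $J$ is a weighted order.

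The orders $I^x$ and $J$ can differ only at positions $1$, $K_x$, and $l+1$ for marked $l<K_x-1$. Therefore $|D(x)|\le2+\EE_QH_x$, where $H_x=\sum_{l<K_x}h_l$.

Now let $x$ have law $p_Q$, independently of $I$. Given $I$ and $s\ge0$, let $k$ be the first index with $h_1+\dots+h_k>s$; if there is none, then $H_x\le s$. The event $\{H_x>s\}$ equals $\{x\in Q_{k+1}\}$, and has conditional probability $\prod_{l\le k}(1-h_l)\le e^{-s}$. So $H_x$ is stochastically smaller than $\mathcal E$, and Jensen's inequality concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:clt}}\label{sec:clt}

After shifting the rows and rescaling, we may assume that $\Delta=1$ and $0\le a\le1$. Put $a(k,\cdot)=0$ for $k>n$, and $L=1+\log n$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants only.

When $Q$ is the set of available items, the next draw has number $N-|Q|+1$. Accordingly, let $a_Q(x)=a(N-|Q|+1,x)$, and define
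\begin{align*}
A(Q)&=\sum_xp_Q(x)a_Q(x), & G(Q)&=\EE_Q\sum_{l\ge1}A(Q_l),\\
D_Q(x)&=a_Q(x)+G(Q-x)-G(Q), & V(Q)&=\sum_xp_Q(x)D_Q(x)^2 .
\end{align*}
All of these vanish when $|Q|\le N-n$, and $\sum_xp_Q(x)D_Q(x)=0$. The martingale differences of $S$ are $d_k=D_{Q_k}(I_k)$. By Lemma \ref{le:influence}, for every $Q$,
\begin{equation}\label{eq:moments}
V(Q)\le10,\qquad\sum_xp_Q(x)e^{|D_Q(x)|/2}\le2e .
\end{equation}
The remaining variance and its innovations are
\[
U_k=\Var(S\mid\F_k)=\EE\Big[\sum_{j>k}V(Q_j)\,\Big|\,\F_k\Big],\qquad e_k=U_k-\EE[U_k\mid\F_{k-1}].
\]
The key estimate is the following.

\begin{proposition}\label{pr:key}
With $\xi_k=d_k^2+d_k^4+e_k^2$, we have $\EE\sum_{k\le n}\xi_k\lesssim L^6(1+\sigma^2)$.
\end{proposition}

To prove it, we must know how the removal of one item affects the influence of another. We bound this interaction in two ways: by using $0\le a\le1$ (Lemma \ref{le:interaction}), and in terms of the variance (Lemma \ref{le:persistence}).

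\subsection{The interaction of two items}
Let $\eps(Q)=\max_xp_Q(x)$.

\begin{lemma}\label{le:interaction}
For every $Q$ there is a function $b$ on $Q$ such that, for distinct $u,x\in Q$, the remainder $r_Q(u,x)=G(Q-u-x)-b(u)-b(x)$ satisfies
\[
|r_Q(u,x)|\lesssim\EE_Q\sum_{l:\,|Q_l|>N-n}\eps(Q_l)^2\,\ind_{\{u,x\in Q_l\}} .
\]
\end{lemma}

\begin{proof}
Delete $u$ and $x$ from a weighted order of $Q$. If $K_u<K_x$, the set available at draw $l$ of the shortened order is
\[
Q_l-u-x\quad(l<K_u),\qquad Q_{l+1}-x\quad(K_u\le l<K_x),\qquad Q_{l+2}\quad(l\ge K_x).
\]
The case $K_x<K_u$ is symmetric. Hence, with
\[
b(y)=\frac12\EE_Q\sum_{l\ge1}A(Q_{l+2})+\EE_Q\sum_{l<K_y}\big(A(Q_{l+1}-y)-A(Q_{l+2})\big),
\]
we have $r_Q(u,x)=\EE_Q\sum_l\zeta_l\ind_{\{u,x\in Q_{l+1}\}}$, where
\[
\zeta_l=A(Q_l-u-x)-A(Q_{l+1}-u)-A(Q_{l+1}-x)+A(Q_{l+2}).
\]
Note that $\zeta_l=0$ if $|Q_l|\le N-n$. Condition on $Q_l\supset\{u,x\}$, and write $p=p_{Q_l}$ and $\eps=\eps(Q_l)$. It suffices to show that the $l$-th term has conditional mean $O(\eps^2)$. As $|\zeta_l|\le2$, we may assume $\eps\le1/4$.

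The four sets in $\zeta_l$ have the same size, so they use the same row $a'$ of the array. Let $\bar a$ be the mean of $a'$ under $p$, and $g(y)=p(y)(a'(y)-\bar a)$, so that $|g|\le\eps$. For distinct $y,z\in Q_l$,
\[
A(Q_l-y-z)=\bar a-\frac{g(y)+g(z)}{1-p(y)-p(z)}=\bar a-g(y)-g(z)+O(\eps^2).
\]
It follows that $\zeta_l=g(I_l)-g(I_{l+1})+O(\eps^2)$ on $\{u,x\in Q_{l+1}\}$. This event fails with conditional probability at most $2\eps$. Moreover, the conditional laws of $I_l$ and $I_{l+1}$ are within $\eps$ in total variation. Since $|g|\le\eps$, the claim follows.
\end{proof}

To sum these bounds along the sample, let
\[
T_k=\sum_{l\le k}\frac1{W_l},\qquad R_k=W_kT_k,\qquad\eps_k=\eps(Q_k),\qquad\Lambda=\max\Big(1,\max_{k\le n}\eps_kR_k\Big).
\]
We have $1\le R_k\le k$ and $\Lambda\le n$. The number $R_k$ serves as an effective population size at draw $k$.

\begin{lemma}\label{le:lambda}
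For $s\ge3$, we have $\PP(\Lambda>s)\le ne^{3-s}$.
\end{lemma}

\begin{proof}
Let $C_i(k)=\sum_{l\le k}p_{Q_l}(i)$. This equals $w(i)T_k$ when $i\in Q_k$, so $\Lambda>s$ implies that $C_i(n)>s$ for some $i$. Fix $i$, and let $\tau$ be the first $k$ with $C_i(k)\ge1$. Since $\EE C_i(n)=\pi_i$, we have $\PP(\tau\le n)\le\pi_i$.

The process $e^{C_i(k)}\ind_{\{i\in Q_{k+1}\}}$ is a supermartingale, because $e^p(1-p)\le1$. It is at most $e^2$ at time $\tau$. If $C_i$ first exceeds $s$ at time $k$, then $k>\tau$, and the supermartingale exceeds $e^{s-1}$ at time $k-1$. The maximal inequality gives $\PP(C_i(n)>s)\le\pi_ie^{3-s}$. Finally, $\sum_i\pi_i=n$.
\end{proof}

Fix $j\le n$, and write $p=p_{Q_j}$ and $r=r_{Q_j}$, with $r(x,x)=0$. We claim that
\begin{equation}\label{eq:r}
\begin{split}
\max_{u\in Q_j}\sum_xp(x)r(u,x)^2&\lesssim\EE[\Lambda^4\mid\F_{j-1}]/R_j,\\
\sum_{u,x}p(u)p(x)r(u,x)^2&\lesssim\EE[\Lambda^4\mid\F_{j-1}]/R_j^2 .
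\end{split}
\end{equation}
Indeed, by Lemma \ref{le:interaction} and Jensen's inequality, the left-hand sides are bounded by a constant times the conditional expectations of
\[
\sum_{j\le l\le m\le n}\eps_l^2\eps_m^2\frac{W_m}{W_j}\qquad\text{and}\qquad\sum_{j\le l\le m\le n}\eps_l^2\eps_m^2\frac{W_m^2}{W_j^2}.
\]
As $T_m-T_{m-1}=1/W_m$, we have $\sum_{m\ge l}1/(W_mT_m^2)\le2/T_l$. Therefore
\[
\sum_{m=l}^n\eps_m^2W_m\le\frac{2\Lambda^2}{T_l},\qquad
\sum_{l=j}^n\frac{\eps_l^2}{T_l}\le\sum_{l=j}^n\frac{\Lambda^2}{R_lT_l}\le\frac{2\Lambda^2}{T_j}.
\]
So the first double sum is at most $4\Lambda^4/R_j$. Using $W_m^2\le W_lW_m$, the second is at most $4\Lambda^4/R_j^2$. This proves \eqref{eq:r}.

\subsection{Interactions create variance}
Suppose that $\eps(Q)\le1/4$. For distinct $u,v\in Q$, let $s_Q(u,v)$ be the standard deviation of $D_{Q-u}(x)-D_{Q-v}(x)$ when $x$ has law $p_{Q-u-v}$, and put
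\[
\rho(Q)=\sum_{u\ne v}p_Q(u)p_Q(v)s_Q(u,v)^2 .
\]
If $\eps(Q)>1/4$, put $\rho(Q)=0$. Since $s_Q(u,v)^2\lesssim V(Q-u)+V(Q-v)$,
\begin{equation}\label{eq:rhotrivial}
\rho(Q_j)\lesssim\EE[d_{j+1}^2\mid\F_{j-1}] .
\end{equation}
When all weights are small, the interactions accumulate over many draws, and this leads to a much better bound.

\begin{lemma}\label{le:persistence}
If $\ell\ge1$ is an integer and $\eps(Q)\le1/(16\ell)$, then
\[
\EE_Q\sum_{j\le\ell}\rho(Q_j)\lesssim\frac1\ell\,\EE_Q\sum_{j\le2\ell}V(Q_j).
\]
\end{lemma}

\begin{proof}
Write $p=p_Q$ and $\eps=\eps(Q)$. Any $2\ell+2$ items carry less than half of the weight of $Q$. For $u\ne v$, let $\PP^{uv}$ be the law under which $I_j$ is drawn from $p_{Q_j-u-v}$, so that $u$ and $v$ stay in $Q_j$. Let $j\le2\ell$. On $\F_{j-1}$, the restriction of $\PP_Q$ to $\{u,v\in Q_j\}$ has density
\[
\prod_{l<j}\big(1-p_{Q_l}(u)-p_{Q_l}(v)\big)\in[1/2,1]
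\]
with respect to $\PP^{uv}$. Also $p\le p_{Q_j}\le2p$ on $Q_j$. Hence, for every $\psi\ge0$, the quantities
\begin{equation}\label{eq:transfer}
\sum_{u\ne v}p(u)p(v)\,\EE^{uv}\psi(Q_j,u,v)\quad\text{and}\quad\EE_Q\sum_{u\ne v}p_{Q_j}(u)p_{Q_j}(v)\,\psi(Q_j,u,v)
\end{equation}
are within a factor $4$ of each other.

Work under $\PP^{uv}$, and let $Y_j=G(Q_j-u)-G(Q_j-v)$. Then
\[
Y_{j+1}-Y_j=D_{Q_j-u}(I_j)-D_{Q_j-v}(I_j).
\]
Given $\F_{j-1}$, this increment has variance $s_{Q_j}(u,v)^2$. Since each $D_{Q'}$ is centred under $p_{Q'}$, its mean is
\[
\mu_j=\frac{w(u)D_{Q_j-v}(u)-w(v)D_{Q_j-u}(v)}{W_j-w(u)-w(v)} .
\]
In particular, $|\mu_j|\le2\eps\big(|D_{Q_j-v}(u)|+|D_{Q_j-u}(v)|\big)$. On the other hand, $Y_k$ differs from $D_{Q_k}(u)-D_{Q_k}(v)$ by $a_{Q_k}(u)-a_{Q_k}(v)$, which is not random. For $\ell<k\le2\ell$, orthogonality of martingale increments therefore gives
\begin{align*}
\sum_{j\le\ell}\EE^{uv}s_{Q_j}(u,v)^2&\le\Var^{uv}\Big(Y_k-\sum_{j<k}\mu_j\Big)\\
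&\lesssim\EE^{uv}\big[D_{Q_k}(u)^2+D_{Q_k}(v)^2\big]\\
&\qquad+\frac1\ell\sum_{j<2\ell}\EE^{uv}\big[D_{Q_j-v}(u)^2+D_{Q_j-u}(v)^2\big].
\end{align*}
Multiply by $p(u)p(v)$, sum over $u\ne v$, and use \eqref{eq:transfer}. We obtain
\[
\sum_{j\le\ell}\EE_Q\rho(Q_j)\lesssim\EE_QV(Q_k)+\frac1\ell\sum_{j<2\ell}\EE_QV(Q_{j+1}).
\]
Averaging over $k$ proves the lemma.
\end{proof}

Apply Lemma \ref{le:persistence} to $Q_m$ on the event $\{\eps_m\le1/(16\ell)\}$, take expectations, and sum over $m\le n$. The right-hand sides add up to $O(\sigma^2)$. Suppose that $j\le n$ and $R_j\ge17\Lambda\ell$. Then $j\ge\ell$, and each of the $\ell$ indices $m\in(j-\ell,j]$ satisfies
\[
R_m\ge W_jT_m\ge R_j-\ell\ge16\Lambda\ell ,
\]
so that $\eps_m\le1/(16\ell)$. Consequently,
\[
\EE\sum_{j\le n}\ell\,\rho(Q_j)\,\ind_{\{R_j\ge17\Lambda\ell\}}\lesssim\sigma^2 .
\]
Sum this over the powers of two $\ell\le n$, and use \eqref{eq:rhotrivial} for the terms with $R_j<17\Lambda$. This yields
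\begin{equation}\label{eq:rho}
\EE\sum_{j\le n}\frac{R_j\,\rho(Q_j)}{\Lambda}\lesssim L\sigma^2 .
\end{equation}

\subsection{Proof of Proposition \ref{pr:key}}
By \eqref{eq:moments}, $\EE d_k^4\le(20L)^2\EE d_k^2+O(n^{-5})$. Hence
\begin{equation}\label{eq:fourth}
\EE\sum_k(d_k^2+d_k^4)\lesssim L^2\sigma^2+1 .
\end{equation}
It remains to bound $\sum_k\EE e_k^2$. For $u\in Q$, let
\[
\Gamma_Q(u)=\sum_{v\in Q}p_Q(v)\big(V(Q-u)-V(Q-v)\big),
\]
and put $\gamma_j(u)=\Gamma_{Q_j}(u)$ if $u\in Q_j$ and $\gamma_j(u)=0$ otherwise. Note that $\gamma_j=0$ for $j\ge n$. Given $\F_{k-1}$, deletion of $u\in Q_k$ shows that the value taken by $e_k$ when $I_k=u$ is
\[
\EE\Big[\sum_{j\ge k}\ind_{\{u\in Q_j\}}\big(V(Q_j-u)-V(Q_{j+1})\big)\,\Big|\,\F_{k-1}\Big]=\EE\Big[\sum_{j\ge k}\gamma_j(u)\,\Big|\,\F_{k-1}\Big].
\]
Thus $\EE e_k^2\le\EE\sum_uw(u)\Sigma_k(u)^2/W_k$, where $\Sigma_k(u)=\sum_{j\ge k}|\gamma_j(u)|$. Summation by parts gives
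\[
\sum_k\frac{\Sigma_k^2}{W_k}=\sum_jT_j(\Sigma_j^2-\Sigma_{j+1}^2)\le2\sum_jT_j|\gamma_j|\Sigma_j .
\]
By Cauchy--Schwarz, the left-hand side is then at most $4\sum_jW_jT_j^2\gamma_j^2$; this is the Hardy--Copson inequality. Therefore
\begin{equation}\label{eq:hardy}
\sum_k\EE e_k^2\le4\sum_{j<n}\EE\Big[R_j^2\sum_up_{Q_j}(u)\Gamma_{Q_j}(u)^2\Big].
\end{equation}

Fix $j<n$, and write $Q=Q_j$, $p=p_Q$, $\eps=\eps_j$ and $s=s_Q$. Let
\[
m_2=\EE[d_{j+1}^2\mid\F_{j-1}],\qquad m_4=\EE[d_{j+1}^4\mid\F_{j-1}].
\]
We claim that
\begin{equation}\label{eq:gamma}
R_j^2\sum_up(u)\Gamma_Q(u)^2\lesssim\EE[\Lambda^4\mid\F_{j-1}]\,\big(R_j\rho(Q)+m_2+m_4\big).
\end{equation}
Observe that $\eps^2R_j^2\le\EE[\Lambda^4\mid\F_{j-1}]$. If $\eps>1/4$, the claim follows from
\[
\sum_up(u)\Gamma_Q(u)^2\le\sum_up(u)V(Q-u)^2\le m_4\le16\eps^2m_4 .
\]
Suppose that $\eps\le1/4$, and let $u\ne v$. Put $q=p_{Q-u-v}$ and $\theta=p_{Q-u}(v)\le4\eps/3$. The law $p_{Q-u}$ is a mixture of $q$ and a point mass at $v$, and $D_{Q-u}$ is centred under it. Hence
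\[
V(Q-u)=(1-\theta)\Var_q(D_{Q-u})+\frac\theta{1-\theta}D_{Q-u}(v)^2 .
\]
The same holds with $u$ and $v$ exchanged. The standard deviations of $D_{Q-u}$ and $D_{Q-v}$ under $q$ differ by at most $s(u,v)$. So
\begin{align*}
|V(Q-u)-V(Q-v)|&\lesssim s(u,v)^2+s(u,v)\sqrt{V(Q-v)}\\
&\quad+\eps\big(V(Q-u)+V(Q-v)+D_{Q-u}(v)^2+D_{Q-v}(u)^2\big).
\end{align*}
Let $\rho_u=\sum_{v\ne u}p(v)s(u,v)^2$. Average the last bound over $v$, square it, and average over $u$. By Cauchy--Schwarz,
\[
\sum_up(u)\Gamma_Q(u)^2\lesssim\rho(Q)\max_u\rho_u+\rho(Q)\,m_2+\eps^2m_4 .
\]
Now $D_{Q-u}(x)-D_{Q-v}(x)$ differs from $r_Q(u,x)-r_Q(v,x)$ by a quantity independent of $x$. Thus $s(u,v)^2\le4\sum_xp(x)\big(r_Q(u,x)^2+r_Q(v,x)^2\big)$, and \eqref{eq:r} gives
\[
\max_u\rho_u\lesssim\EE[\Lambda^4\mid\F_{j-1}]/R_j,\qquad\rho(Q)\lesssim\EE[\Lambda^4\mid\F_{j-1}]/R_j^2 .
\]
Using the first of these bounds in the first term, and the second in the second term, proves \eqref{eq:gamma}.

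The last factor in \eqref{eq:gamma} is $\F_{j-1}$-measurable. So \eqref{eq:hardy} gives
\[
\sum_k\EE e_k^2\lesssim\EE\Big[\Lambda^4\sum_{j<n}\Big(R_j\rho(Q_j)+\EE[d_{j+1}^2+d_{j+1}^4\mid\F_{j-1}]\Big)\Big].
\]
The variable inside the outer expectation is $O(n^6)$, by \eqref{eq:moments} and \eqref{eq:rhotrivial}. By Lemma \ref{le:lambda}, the event $\{\Lambda>20L\}$ contributes $O(1)$. By \eqref{eq:rho} and \eqref{eq:fourth}, its complement contributes $O(L^6(1+\sigma^2))$. \hfill\qedsymbol

\subsection{The normal approximation}
Let $M_k=d_1+\dots+d_k$, and let $\delta$ be the left-hand side of \eqref{eq:main}. For $\lambda\ge1$, put
\[
\delta_\lambda=\sup_t\big|\PP(M_n+\lambda Z\le t)-\PP(\sqrt{\sigma^2+\lambda^2}\,Z\le t)\big| .
\]
We first record the usual smoothing inequality
\begin{equation}\label{eq:smooth}
0.9\,\delta\le\delta_\lambda+2\lambda/\sigma .
\end{equation}
To see it, let $H(t)=\PP(M_n\le t)-\PP(\sigma Z\le t)$, so that $\delta_\lambda=\sup_t|\EE H(t-\lambda Z)|$. We have $H\ge H(t_0)-2\lambda/\sigma$ on $[t_0,t_0+4\lambda]$, and $H\le H(t_0)+2\lambda/\sigma$ on $[t_0-4\lambda,t_0]$. Choose $t_0$ with $|H(t_0)|$ close to $\delta$, take $t=t_0\pm2\lambda$ according to its sign, and use $\PP(|Z|\le2)>0.95$.

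Fix $t$. For $s\ge1$, let $\varphi(y,s)=\PP(y+\sqrt s\,Z\le t)$ and $B(y,s)=\sqrt{s+(y-t)^2}$. Then $\partial_s\varphi=\frac12\partial_y^2\varphi$, and $|\partial_y^m\varphi|\lesssim B^{-m}$ for $0\le m\le4$. If $s,s+\eta\ge1$, we claim that
\begin{equation}\label{eq:taylor}
\Big|\varphi(y+d,s+\eta)-\varphi-d\,\partial_y\varphi-\frac{d^2+\eta}2\,\partial_y^2\varphi\Big|\lesssim\frac{d^2+d^4+\eta^2}{B^3},
\end{equation}
where functions without arguments are evaluated at $(y,s)$. If $d^2+|\eta|\le B^2/4$, then $B(\cdot,\cdot)\ge B/2$ on the rectangle spanned by the two points. Taylor's formula then bounds the left-hand side by a constant times $(|d|^3+|d\eta|)/B^3+\eta^2/B^4$. Otherwise, each term on the left is $O\big((d^2+|\eta|)^2/B^4\big)$. As $B\ge1$, \eqref{eq:taylor} holds in both cases.

Apply \eqref{eq:taylor} along the path $(M_k,\lambda^2+U_k)$, which runs from $(0,\lambda^2+\sigma^2)$ to $(M_n,\lambda^2)$. Its increments are $d_k$ and $\eta_k=e_k-V(Q_k)$. Given $\F_{k-1}$, both $d_k$ and $d_k^2+\eta_k$ are centred, and $\EE[\eta_k^2\mid\F_{k-1}]\le\EE[\xi_k\mid\F_{k-1}]$. With $B_k=B(M_k,\lambda^2+U_k)\ge\lambda$, we get
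\begin{equation}\label{eq:lindeberg}
\big|\EE\varphi(M_n,\lambda^2)-\varphi(0,\lambda^2+\sigma^2)\big|\lesssim\EE\sum_{k\le n}\frac{\xi_k}{B_{k-1}^3}.
\end{equation}

For $\beta\in\{\lambda,2\lambda,4\lambda,\dots\}$, let $\tau$ be the first $k\in\{0,\dots,n-1\}$ with $B_k<2\beta$, and $\tau=\infty$ if there is none. Given $\F_\tau$, the later draws form a weighted sample of size $n-\tau$. Proposition \ref{pr:key} applies to it, and gives on $\{\tau<\infty\}$
\[
\EE\Big[\sum_{k>\tau}\xi_k\,\Big|\,\F_\tau\Big]\lesssim L^6(1+U_\tau)\le4L^6\beta^2 .
\]
So the terms of \eqref{eq:lindeberg} with $\beta\le B_{k-1}<2\beta$ contribute $O\big(L^6\,\PP(\tau<\infty)/\beta\big)$. On $\{\tau<\infty\}$, Chebyshev's inequality gives $\PP(|M_n-t|\le6\beta\mid\F_\tau)\ge3/4$. Hence
\[
\PP(\tau<\infty)\le\tfrac43\,\PP(|M_n-t|\le6\beta)\lesssim\delta+\beta/\sigma .
\]
We use this bound for $\beta\le\sigma$; there are $O(L)$ such values, since $\sigma^2\le10n$. For $\beta>\sigma$ we use $\PP(\tau<\infty)\le1$. Summing over $\beta$ and taking the supremum over $t$, we find
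\[
\delta_\lambda\lesssim\frac{L^6\delta}\lambda+\frac{L^7}\sigma .
\]
Take $\lambda=C_1L^6$, with $C_1$ a large enough absolute constant that $\delta_\lambda\le\delta/2+O(L^7/\sigma)$. Then \eqref{eq:smooth} gives $\delta\lesssim L^7/\sigma$. \hfill\qedsymbol

\subsection{Proof of Proposition \ref{pr:example}}
Take $m$ heavy items of weight $1$ and $m^3$ light items of weight $m^{-3}$. Let $n=m+\lfloor\log m\rfloor$, and let $S$ be the number of heavy items in the sample. Fix $z>0$, and put $y=\lceil z\sqrt{\log m}\,\rceil$. Let $T$ be the $(m-y+1)$-th smallest heavy key, and let $Y$ be the number of light keys below $T$. Then
\[
m-S\ge y\quad\Longleftrightarrow\quad Y\ge\lfloor\log m\rfloor+y .
\]
The variable $T$ is a sum of independent exponentials with rates $y,\dots,m$. It has mean $\log m+O(\log\log m)$ and variance at most $2$. Given $T$, the variable $Y$ is binomial with parameters $m^3$ and $1-e^{-T/m^3}$. So $(Y-\log m)/\sqrt{\log m}$ converges in law to $Z$. It follows that $(m-S)/\sqrt{\log m}$ converges in law to $\max(Z,0)$.

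This limit is not constant, so $\sigma\ge c\sqrt{\log n}$ for large $m$. It is also not a limit of normal laws, so the left-hand side of \eqref{eq:main} cannot tend to $0$ along any subsequence. \hfill\qedsymbol

\section{Proof of Theorem \ref{th:ordered}}\label{sec:ordered}

Let $d_1,\dots,d_n$ be the martingale differences of $X$. Given $\F_{k-1}$, Lemma \ref{le:influence} applies to the weighted order of $Q_k$. It gives $\EE d_k^2\le\EE(2+\mathcal E)^2=10$, which is the variance bound.

Let $\phi(x)=e^x-1-x$. Since $\phi(x)\le\phi(|x|)$, the same lemma gives, for $0<\lambda\le1/10$,
\[
\EE[e^{\lambda d_k}\mid\F_{k-1}]\le1+\EE\phi\big(\lambda(2+\mathcal E)\big)=\frac{e^{2\lambda}}{1-\lambda}-3\lambda\le1+6\lambda^2 .
\]
The last inequality need only be checked at $\lambda=1/10$, because $\phi(x)/x^2$ increases on $(0,\infty)$. Hence $\EE e^{\lambda(X-\EE X)}\le e^{6n\lambda^2}$. For $t\le n$, Markov's inequality with $\lambda=t/(12n)$ gives the tail bound. For $t>n$ the probability is zero. \hfill\qedsymbol

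\section{Proof of Theorem \ref{th:unordered}}\label{sec:unordered}

We view $X$ as a function of the independent keys. For an item $i$, sort the other $N-1$ items by their keys. Let $A_i$ be the set of the first $n-1$ of them, and let $j_i$ be the $n$-th. The variables $X_i^+=f(A_i\cup\{i\})$ and $X_i^-=f(A_i\cup\{j_i\})$ do not depend on the key of $i$, and they differ by at most $1$. Moreover, $X=X_i^+$ if $i$ is sampled, and $X=X_i^-$ otherwise.

Let $q_i$ be the probability that $i$ is sampled, given the other keys. The Efron--Stein inequality and concavity give
\[
\Var X\le\sum_i\EE[q_i(1-q_i)]\le\sum_i\pi_i(1-\pi_i)\le\frac{n(N-n)}N .
\]

For the tail bound we use \cite[Theorem 6.6]{BLM}: if $X$ is a bounded function of independent variables, and $X_i$ is any bounded function of all of them but the $i$-th, then
\[
\lambda\EE[Xe^{\lambda X}]-\EE[e^{\lambda X}]\log\EE[e^{\lambda X}]\le\sum_i\EE\big[e^{\lambda X}\phi\big(-\lambda(X-X_i)\big)\big].
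\]
Let $m=\min(n,N-n)$. Take $X_i=X_i^-$ for all $i$ if $m=n$, and $X_i=X_i^+$ for all $i$ otherwise. Then $X_i\ne X$ for at most $m$ indices, so for $\lambda>0$ the right-hand side is at most $m\phi(\lambda)\EE e^{\lambda X}$. With $\Psi(\lambda)=\log\EE e^{\lambda(X-\EE X)}$, this gives
\[
\big(\Psi(\lambda)/\lambda\big)'\le m\,\phi(\lambda)/\lambda^2\le3m/4,\qquad0<\lambda\le1 .
\]
Since $\Psi(\lambda)/\lambda\to0$ as $\lambda\to0$, we get $\Psi(\lambda)\le3m\lambda^2/4$ in this range. For $t\le m$, take $\lambda=2t/(3m)$ in Markov's inequality. For $t>m$ the probability is zero, since $|A\setminus B|\le m$ for any two samples. \hfill\qedsymbol

\begin{thebibliography}{99}

\bibitem{BPS} A. Ben-Hamou, Y. Peres and J. Salez. Weighted sampling without replacement. arXiv:1603.06556, 2016.

\bibitem{B82} E. Bolthausen. Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.}, 10:672--688, 1982.

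\bibitem{B84} E. Bolthausen. An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete}, 66:379--386, 1984.

\bibitem{BCD} J. Borga, S. Chatterjee and P. Diaconis. Permuton and local limits for the Luce model. arXiv:2509.07729, 2025.

\bibitem{BD} J. Borga and V. Dubach. The longest increasing subsequences of Luce permutations and permutons. arXiv:2610.30382, 2026.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CDK} S. Chatterjee, P. Diaconis and G. B. Kim. Enumerative theory for the Tsetlin library. \emph{J. Algebra}, 655:139--162, 2024.

\bibitem{G83} L. Gordon. Successive sampling in large finite populations. \emph{Ann. Statist.}, 11:702--706, 1983.

\bibitem{H68} J. H\'ajek. Asymptotic normality of simple linear rank statistics under alternatives. \emph{Ann. Math. Statist.}, 39:325--346, 1968.

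\bibitem{H51} W. Hoeffding. A combinatorial central limit theorem. \emph{Ann. Math. Statist.}, 22:558--566, 1951.

\bibitem{M79} B. Maurey. Construction de suites sym\'etriques. \emph{C. R. Acad. Sci. Paris S\'er. A}, 288:679--681, 1979.

\bibitem{R72} B. Ros\'en. Asymptotic theory for successive sampling with varying probabilities without replacement, I and II. \emph{Ann. Math. Statist.}, 43:373--397 and 748--776, 1972.

\bibitem{S74} R. J. Serfling. Probability inequalities for the sum in sampling without replacement. \emph{Ann. Statist.}, 2:39--48, 1974.

\bibitem{W} N. Wiroonsri. Stein's method using approximate zero bias couplings with applications to combinatorial central limit theorems under the Ewens distribution. arXiv:1707.03546, 2017.

\end{thebibliography}

\end{document}
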